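# Derived equivalences for simple flops: type $G_2^\dagger$ in families, and type $A_6^G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hara constructed a derived equivalence for the local model of the simple flop of type $G_2^\dagger$ that is linear over the base and commutes with push-forward. We prove this for every flop of type $G_2^\dagger$, for every simple flop of projective varieties of dimension at most eight, and for every flop of type $A_4^G$, $D_4$ or $A_6^G$. Type $A_6^G$ was the smallest type in Kanemitsu's list for which derived equivalence was open. It yields derived equivalent pairs of Calabi–Yau eightfolds. We also show that the fibre product does not give an equivalence in type $G_2^\dagger$.

## 1. Introduction

We work over $\mathbb C$. We write $D(X)=D^b(\operatorname{coh}X)$, and all functors are derived.

A *roof* [Kan] is a Fano manifold $F$ of Picard rank two and index $r$ with two $\mathbb P^{r-1}$-bundle structures $p_\pm\colon F\to G_\pm$. Put $\mathcal O(a,b)=p_+^*\mathcal O(a)\otimes p_-^*\mathcal O(b)$. We consider the following roofs, all of which have $\omega_F=\mathcal O(-r,-r)$.

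| Type | $G_+$, $G_-$ | $r$ | $\dim F+1$ |
|---|---|---|---|
| $A_n\times A_n$ | $\mathbb P^n$, $\mathbb P^n$ | $n+1$ | $2n+1$ |
| $A_n^M$ | $\mathbb P^n$, $\mathbb P^n$ | $n$ | $2n$ |
| $C_2$ | $\mathbb P^3$, $\mathbf Q^3$ | 2 | 5 |
| $G_2$ | $\mathbf Q^5$, the $G_2$-Grassmannian | 2 | 7 |
| $G_2^\dagger$ | $\mathbf Q^5$, $\mathbf Q^5$ | 3 | 8 |
| $A_4^G$ | $\mathrm{Gr}(2,5)$, $\mathrm{Gr}(3,5)$ | 3 | 9 |
| $D_4$ | $\mathbf Q^6$, $\mathbf Q^6$ | 4 | 10 |
| $A_6^G$ | $\mathrm{Gr}(3,7)$, $\mathrm{Gr}(4,7)$ | 4 | 16 |

A *simple flop with roof $F$* is a pair of projective birational morphisms $f_\pm\colon X_\pm\to Y$, with $X_\pm$ smooth quasi-projective and $Y$ normal, such that:

- there are smooth subvarieties $Z_\pm\subset X_\pm$ with a common blow-up $\sigma_\pm\colon\widetilde X\to X_\pm$ over $Y$ and a common exceptional divisor $E$;
- there are smooth projective morphisms $Z_\pm\to M$ inducing the same map $\psi\colon E\to M$, and each fibre of $\psi$, with its two projections, is isomorphic to $F$;
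- $f_\pm$ is an isomorphism off $Z_\pm$, and its positive-dimensional fibres are, as sets, the fibres of $Z_\pm\to M$.

The *local model* has $M$ a point and $X_\pm=\operatorname{Tot}\big((p_{\pm*}\mathcal O(1,1))^\vee\big)$. Its base is $Y=\operatorname{Spec}R$, where $R=\bigoplus_{k\ge0}H^0(F,\mathcal O(k,k))$.

### Previous results

Bondal–Orlov and Kawamata conjectured that $D(X_+)\simeq D(X_-)$ [BO, Kaw]. The refined form [DHKR, Conjecture 1.1] asks for an equivalence $\Phi$ with
$$f_{-*}\circ\Phi\simeq f_{+*}.\tag{$*$}$$

The first two types are the classical standard and Mukai flops [BO, Kaw, N1]. For the local models of types $C_2$, $G_2$, $G_2^\dagger$, $A_4^G$ and $D_4$, tilting bundles give equivalences satisfying $(*)$ [Se, H3, H1, DHKR, H2]. The case $G_2^\dagger$ is the main theorem of [H1].

Mutation arguments also give equivalences, and they extend to other models and to relative settings [Ue, Mo, R1]. Xie [Xi] treats $D_4$ and $G_2^\dagger$ in this way, and Rampazzo–Xie [RX] treat $D_5$.

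Hara [H1, §1.4.3] leaves open whether the mutation equivalence in type $G_2^\dagger$ can be made to satisfy $(*)$. He also names $\mathcal O_{X_+\times_YX_-}$ as a candidate kernel. To my knowledge, no equivalence was known in type $A_6^G$, even for the local model.

### New results

**Theorem A.** *Let $X_+\to Y\leftarrow X_-$ be any simple flop of a type in the table. There is a $Y$-linear equivalence $\Phi\colon D(X_+)\to D(X_-)$ with $\Phi(\mathcal O)\simeq\mathcal O$ and $f_{-*}\circ\Phi\simeq f_{+*}$.*

Here $Y$-linear means compatible with tensoring by perfect complexes pulled back from $Y$. Nothing is assumed about $M$ or about the neighbourhoods of $Z_\pm$, and $\psi$ need not be Zariski locally trivial.

In type $A_6^G$ the whole statement is new. In types $C_2$, $G_2$, $G_2^\dagger$, $A_4^G$ and $D_4$, the new point is $(*)$ for arbitrary models and families. Kanemitsu's classification [Kan, Theorems 0.2 and 0.3] shows that the table covers all simple flops of projective varieties of dimension at most $8$, and all those with $r=2$. The refined conjecture therefore holds for all of these.

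**Corollary B.** *Let $s\in H^0(\mathrm{Fl}(3,4;7),\mathcal O(1,1))$. Suppose that the zero schemes $C_+\subset\mathrm{Gr}(3,7)$ and $C_-\subset\mathrm{Gr}(4,7)$ of the sections $p_{\pm*}s$ have the expected dimension $8$. Then $D(C_+)\simeq D(C_-)$.*

This proves [KR, Conjecture 2.6] for this roof. For general $s$, these are the non-birational Calabi–Yau eightfolds of [R2].

**Theorem C.** *For the local model of type $G_2^\dagger$, the integral functor with kernel $\mathcal O_{X_+\times_YX_-}$ is not fully faithful.*

Namikawa [N2] found such a failure for a stratified Mukai flop, which is not simple.

We do not treat the remaining types in Kanemitsu's list. Apart from $D_5$, their local models have dimension at least $21$.

## 2. Theorem A for all types except $A_6^G$

### 2.1. Blocks and moves

We use Kuznetsov's categories attached to Lefschetz decompositions of an exceptional divisor [K1]. Let $\Gamma$ be the group of automorphisms of $F$ that preserve each ruling. Write $\mathcal A\langle j\rangle=\mathcal A\otimes\mathcal O(j,j)$.

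A *block* is a subcategory $\mathcal C\subset D(F)$ giving a semiorthogonal decomposition
$$D(F)=\big\langle\mathcal C\langle1-r\rangle,\dots,\mathcal C\langle-1\rangle,\mathcal C\big\rangle.$$
The categories $\mathcal C_\pm=p_\pm^*D(G_\pm)$ are blocks. By Serre duality, $\langle\mathcal A,\mathcal B\rangle$ is a block if and only if $\langle\mathcal B,\mathcal A\langle1\rangle\rangle$ is one. We call the passage between these two blocks a *move* if $\mathcal A$ and $\mathcal B$ are $\Gamma$-invariant and $\mathcal O_F\in\mathcal B$.

**Proposition 2.1.** *If $\mathcal C_+$ and $\mathcal C_-$ are connected by moves, then Theorem A holds for every simple flop with roof $F$.*

*Proof.* The family $\psi$ is isotrivial over a smooth base, so it is étale locally trivial, with structure group $\Gamma$. Semiorthogonal decompositions that are linear over a base satisfy étale descent [AE]. Hence a $\Gamma$-invariant decomposition of $D(F)$ gives an $M$-linear decomposition of $D(E)$. Its components consist of the objects whose restrictions to all fibres lie in the corresponding components of $D(F)$. These components are admissible, because the decompositions with their left and right orthogonals descend too. We keep the same notation on $E$, where $\langle1\rangle$ is the twist by $\mathcal O_E(-E)$.

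Let $i\colon E\to\widetilde X$ be the inclusion, and put
$$\mathcal D(\mathcal C)=\{G\in D(\widetilde X): i^*G\in\mathcal C\}.$$
Orlov's blow-up formula gives $\mathcal D(\mathcal C_\pm)=\sigma_\pm^*D(X_\pm)$.

Consider a move from $\mathcal C=\langle\mathcal A,\mathcal B\rangle$ to $\mathcal C'=\langle\mathcal B,\mathcal A\langle1\rangle\rangle$. Put $\mathcal T=\mathcal D(\langle\mathcal A,\mathcal B,\mathcal A\langle1\rangle\rangle)$. The triangle
$$A\langle1\rangle[1]\to i^*i_*A\to A$$
shows that $i_*$ embeds $\mathcal A$ fully faithfully in $\mathcal T$. The image is admissible, since $i_*$ has the adjoints $i^*$ and $i^!=i^*(-)\langle-1\rangle[-1]$. These adjunctions also compute its two orthogonals:
$$\mathcal T=\langle\mathcal D(\mathcal C),\,i_*\mathcal A\rangle=\langle i_*\mathcal A,\,\mathcal D(\mathcal C')\rangle.$$
So right mutation is an equivalence $\mathbb R\colon\mathcal D(\mathcal C)\to\mathcal D(\mathcal C')$. It comes with a natural map $\mathbb RG\to G$ whose cone lies in $i_*\mathcal A$.

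The map $\tilde f=f_\pm\sigma_\pm$ contracts both rulings, so $\tilde f|_E$ factors through $\psi$. The decompositions above are therefore $Y$-linear, and so is $\mathbb R$. Since $\mathcal O\in\mathcal B$, we have $\psi_*\mathcal A=0$. Thus $\mathbb R\mathcal O\simeq\mathcal O$ and $\tilde f_*\mathbb R\simeq\tilde f_*$.

Compose these equivalences and their inverses along the chain of moves. Since $\tilde f_*\sigma_\pm^*\simeq f_{\pm*}$, the resulting functor has all the required properties. ∎

Suppose that a block is written as $\langle\mathcal A,\mathcal B,\mathcal A'\rangle$ with invariant components, that $\mathcal O\in\mathcal B$, and that $\operatorname{RHom}(\mathcal A',\mathcal A\langle1\rangle)=0$. Then we have the *double move*
$$\langle\mathcal A,\mathcal B,\mathcal A'\rangle\rightsquigarrow\langle\mathcal A'\langle-1\rangle,\mathcal A,\mathcal B\rangle=\langle\mathcal A,\mathcal A'\langle-1\rangle,\mathcal B\rangle\rightsquigarrow\langle\mathcal A'\langle-1\rangle,\mathcal B,\mathcal A\langle1\rangle\rangle.$$

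### 2.2. The chains of moves

We use the standard full exceptional collections on quadrics [Kap], on the $G_2$-Grassmannian [K2], and on $\mathrm{Gr}(2,5)$ [K3]. Vertical bars separate $\mathcal A$, $\mathcal B$ and $\mathcal A'$. In a collection for $\mathcal C_\pm$, a single twist refers to $G_\pm$.

All bundles below are $\Gamma$-invariant. The spinor bundle on $\mathbf Q^5$ is unique. The other members of the collections are, up to duals and twists, direct images of line bundles under $p_\pm$.

**Types $G_2^\dagger$ and $D_4$.** By [H1, §2] there are spinor bundles $\mathcal S_\pm$ on $G_\pm$ and exact sequences on $F$:
$$0\to\mathcal O(1,-1)\to\mathcal S_+^\vee\to\mathcal V^\vee\to0,\qquad 0\to\mathcal O(-1,1)\to\mathcal S_-^\vee\to\mathcal V^\vee\to0.\tag{1}$$
The bundle $p_{+*}\mathcal O(0,1)$ is $\mathcal S_+(1)/\mathcal O$ in type $G_2^\dagger$, and $\mathcal S_+(1)$ in type $D_4$. The bundles $\mathcal S_+(t)$ are acyclic for $-4\le t\le0$. Hence $\mathcal O(-j,1)$ is acyclic for $j=2,3,4$, which justifies the double moves below.

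Let $\mathcal M$ be generated by $\mathcal O$, $\mathcal O(1,-1)$, $\mathcal O(-1,1)$ and $\mathcal V^\vee$.

In type $G_2^\dagger$, apply the double move to
$$\mathcal C_+=\langle\mathcal O(-2),\mathcal O(-1)\mid\mathcal O,\mathcal S_+^\vee,\mathcal O(1)\mid\mathcal O(2)\rangle.$$
By (1), the result is generated by $\mathcal M$, $\mathcal O(1,0)$ and $\mathcal O(0,1)$. This description is symmetric in $+$ and $-$, so the same block is reached from $\mathcal C_-$.

In type $D_4$, the double move applied to
$$\mathcal C_+=\langle\mathcal O(-2),\mathcal O(-1)\mid\mathcal O,\mathcal S_+^\vee,\mathcal O(1),\mathcal S_+^\vee(1)\mid\mathcal O(2),\mathcal O(3)\rangle$$
gives the block generated by $\mathcal M$ and $\mathcal M(1,0)$. Since this is a block, $\operatorname{RHom}(\mathcal M,\mathcal M(0,-1))=0$. The same collection on $G_-$, twisted by $\mathcal O(-1)$, leads to the block $\langle\mathcal M(0,-1),\mathcal M\rangle$. One more move connects the two.

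**Types $C_2$ and $G_2$.** The rank two tautological bundle $\mathcal U$ of $G_-$ is, on $F$, an extension of $\mathcal O(1,-1)$ by $\mathcal O(-1,0)$.

In type $C_2$, one move takes each of
$$\mathcal C_+=\langle\mathcal O(-2),\mathcal O(-1)\mid\mathcal O,\mathcal O(1)\rangle,\qquad\mathcal C_-=\langle\mathcal O(-1)\mid\mathcal O,\mathcal U^\vee,\mathcal O(1)\rangle$$
to the block generated by $\mathcal O$, $\mathcal O(1,0)$, $\mathcal O(0,1)$ and $\mathcal O(-1,1)$.

In type $G_2$, the spinor bundle $\mathcal S$ of $\mathbf Q^5$ is, on $F$, an extension of $\mathcal U^\vee(-1,0)$ by $\mathcal U$ [K2]. One move takes each of
$$\mathcal C_+=\langle\mathcal O(-2),\mathcal O(-1)\mid\mathcal O,\mathcal S^\vee,\mathcal O(1),\mathcal O(2)\rangle,$$
$$\mathcal C_-=\langle\mathcal U(-1),\mathcal O(-1),\mathcal U\mid\mathcal O,\mathcal U^\vee,\mathcal O(1)\rangle$$
to the block generated by the same four line bundles together with $\mathcal O(2,0)$ and $\mathcal O(2,-1)$.

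**Type $A_4^G$.** On $\mathrm{Fl}(2,3;5)$, the trivial bundle of rank five has a filtration with factors $U$, $\mathcal O(1,-1)$, $Q$. Here $U$ and $Q$ have rank two, with $U=U^\vee(-1,0)$ and $Q^\vee=Q(0,-1)$. Apply the double move to
$$\mathcal C_+=\langle\mathcal O(-2),U^\vee(-2),\mathcal O(-1)\mid U,\mathcal O,U^\vee,\mathcal O(1),U^\vee(1)\mid\mathcal O(2),U^\vee(2)\rangle,$$
$$\mathcal C_-=\langle Q(-3),\mathcal O(-2),Q(-2),\mathcal O(-1)\mid Q^\vee,\mathcal O,Q,\mathcal O(1),Q(1)\mid\mathcal O(2)\rangle.$$
Up to the symmetry $U^\vee\leftrightarrow Q$, the required vanishings concern $\Sigma^\nu U^\vee\otimes\mathcal O(0,1)$ with $\nu_1=-2$ or $\nu_2\in\{-3,-4\}$. They follow from Bott's theorem, because $(\nu_1+2,\nu_2+1,0,-2,-3)$ has a repeated entry.

Both resulting blocks contain $\mathcal O$, $\mathcal O(1,0)$, $\mathcal O(0,1)$, $\mathcal O(1,-1)$ and $\mathcal O(-1,1)$. Their remaining generators are, respectively,
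$$U,\ U(0,1),\ U^\vee,\ U^\vee(1,0),\ U^\vee(1,-1)\quad\text{and}\quad Q,\ Q(0,1),\ Q^\vee,\ Q^\vee(1,0),\ Q^\vee(1,-1).$$
The filtration and its dual identify these two lists term by term, up to shift and modulo the five line bundles. So the two blocks coincide.

**Types $A_n\times A_n$ and $A_n^M$.** For $k=n,n-1,\dots,1$ in turn, twist the second component of
$$\langle\mathcal O,\dots,\mathcal O(k-1,0)\mid\mathcal O(k,k-n),\dots,\mathcal O(k,0)\rangle$$
by $\langle-1\rangle$. The displayed sequence is semiorthogonal because $\mathcal O(-a,b)$ is acyclic for $a\ge1$, $b\ge0$ and $a+b\le n$. These moves lead from $\mathcal C_+$ to $\mathcal C_-$.

By Proposition 2.1, Theorem A holds for all types except $A_6^G$.

## 3. The local model of type $A_6^G$

We construct a tilting bundle on $X_-$ whose transform on $X_+$ has a single higher self-extension. We then remove that extension by a modification along $Z_+$.

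### 3.1. Set-up

We use the GIT description that [DHKR] uses in type $A_4^G$. Let $\dim V=7$ and $\dim S=4$. Consider pairs
$$\varphi\colon S\to V,\qquad x\colon S\to(\det S)^{\otimes2}$$
modulo $GL(S)$. We also write $S$ for the resulting rank four bundle.

- The locus where $\varphi$ is injective is $X_-$. It is the total space of $N_-=S^\vee(-2)$ over $Z_-=\mathrm{Gr}(4,V)$.
- The locus where $x\ne0$ and $\varphi$ is injective on $U=\ker x$ is $X_+$. It is the total space of $N_+=Q(-2)$ over $Z_+=\mathrm{Gr}(3,V)$, where $Q=V/U$.

For the second statement, note that $S/U\cong(\det S)^2$ forces $\det S\cong\det U^\vee=\mathcal O_{Z_+}(1)$. The fibre coordinate is the induced map $S/U\to Q$. In particular, on $X_+$ we have
$$0\to U\to S\to\mathcal O(2)\to0.\tag{2}$$

Both $X_\pm$ have dimension $16$ and trivial canonical bundle. Their intersection $X^\circ$ is the complement of the zero section in each. Their union $\mathfrak U$ is the locus where $(\varphi,x)$ is injective.

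For a dominant weight $\lambda\in\mathbb Z^4$, put $S_\lambda=\Sigma^\lambda S^\vee$, $|\lambda|=\sum\lambda_j$ and $\lambda^*=(-\lambda_4,\dots,-\lambda_1)$. Adding an integer to a weight means adding it to every entry.

**Bott's theorem.** On $\mathrm{Gr}(4,4+c)$, the bundle $S_\kappa$ has higher cohomology if and only if, for some $p\in\{1,2,3,4\}$,
$$\kappa_j\ge-p\ \ \text{for } j\le4-p,\qquad\kappa_j\le-c-p\ \ \text{for } j>4-p.\tag{3}$$
In that case the cohomology lies in degree $cp$. It equals $\Sigma^\gamma(\mathbb C^{4+c})^\vee$, where
$$\gamma=(\kappa_1,\dots,\kappa_{4-p},\ \underbrace{-p,\dots,-p}_{c},\ \kappa_{5-p}+c,\dots,\kappa_4+c).$$

**Staircases** (compare [DS, Fo]). Let $K$ be the tautological bundle on $\mathrm{Gr}(k,7)$, and let $\rho=(\frac{k-1}2,\dots,\frac{1-k}2)$. For $\gamma\in\mathbb Z^k$, put $B(\gamma)=0$ if $\gamma+\rho$ has a repeated entry. Otherwise put $B(\gamma)=\Sigma^{\gamma'}K^\vee[-\ell]$, where $\gamma'+\rho$ is the decreasing rearrangement of $\gamma+\rho$, and $\ell$ is the number of inversions.

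For dominant $\lambda$ there is a morphism
$$B(\lambda)\to B(\lambda-7e_1)[6]\quad\text{with cone generated by }B(\lambda-je_1),\ 1\le j\le6.\tag{4}$$
To obtain it, take the exact Koszul complex of the tautological line $\mathcal L\subset V$ on the bundle of lines in $K$. Tensor it with $\mathcal L^{-\lambda_1}\otimes\Sigma^{(\lambda_2,\dots,\lambda_k)}(K/\mathcal L)^\vee$ and push forward.

### 3.2. The weights

Put $g_j(\lambda)=7\lambda_j-|\lambda|$. Let $\Omega$ be the set of dominant weights with $g_1\le10$ and $g_4\ge-10$. It consists of the following 35 weights $\lambda^0+t$.

| $\lambda^0$ | $t$ | $\lambda^0$ | $t$ |
|---|---|---|---|
| $0000$ | $-3,\dots,3$ | $2100$ | $-2,-1$ |
| $1000$ | $-3,\dots,1$ | $2110$ | $-2,-1,0$ |
| $1100$ | $-2,\dots,1$ | $2200$ | $-2,-1,0$ |
| $1110$ | $-2,\dots,2$ | $2210$ | $-1,0$ |
| $2000$ | $-2,-1$ | $2220$ | $-1,0$ |

Obtain $\mathbb W$ from $\Omega$ by the two replacements
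$$(2,2,0,0)\mapsto(1,-1,-1,-2),\qquad(0,0,-2,-2)\mapsto(2,1,1,-1).$$
The set $\mathbb W$ is stable under $\lambda\mapsto\lambda^*$. Put $\pi=(1,1,-1,-1)\in\mathbb W$, and define
$$P=S_\pi,\qquad W=\bigoplus_{\lambda\in\mathbb W\setminus\{\pi\}}S_\lambda,\qquad T=W\oplus P.$$

Let $h(\lambda)=\lambda_1+\lambda_2-\lambda_3-\lambda_4$, so that $h(\pi)=4$. By inspection, every $\lambda\in\mathbb W$ satisfies
$$\lambda_2-2\lambda_4\le3,\qquad g_3(\lambda)+g_4(\lambda)\ge-20,\qquad h(\lambda)\le3\ \text{ if }\lambda\ne\pi.\tag{5}$$

Each irreducible summand $S_\nu$ of $\mathcal End(T)$ occurs in some $S_\lambda\otimes S_\mu$ with $\lambda,\mu\in\mathbb W$. Then $\nu\le\lambda+\mu$ in the dominance order, and Weyl's inequality gives $\nu_3\le\lambda_2+\mu_2$. Together with (5) and duality, this yields
$$\nu_3-2\nu_4\le6,\qquad 2\nu_1-\nu_2\le6,\qquad g_3(\nu)+g_4(\nu)\ge-40,\qquad h(\nu)\le h(\lambda)+h(\mu).\tag{6}$$

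Put $\Lambda=\operatorname{End}_{X^\circ}(T)$. Since the zero sections have codimension four, $\Lambda=\operatorname{End}_{X_\pm}(T)$.

**Lemma 3.1.** *$T$ is a tilting bundle on $X_-$.*

*Proof.* We first prove the vanishing of higher extensions. We have
$$H^i(X_-,S_\nu)=\bigoplus_{d\ge0}H^i\big(Z_-,S_\nu\otimes\operatorname{Sym}^d(S(2))\big).$$
By Pieri's rule, the bundles that occur are $S_\kappa$ with $\kappa=\nu-\delta+2d$, where $\delta\in\mathbb Z_{\ge0}^4$ and $|\delta|=d$. Hence
$$\kappa_3-2\kappa_4\le\nu_3-2\nu_4\le6,\qquad g_j(\kappa)=g_j(\nu)+7(d-\delta_j)\ge g_j(\nu).$$

Suppose that (3) holds with $c=3$. If $p=1$, then $\kappa_3-2\kappa_4\ge7$, a contradiction. If $p\ge2$, then
$$\sum_{j>4-p}g_j(\kappa)\le-(7-p)\,p\,(3+p)+p^2(4-p)=-21p.$$
As $g_j(\kappa)$ is non-increasing in $j$, we get $g_3(\kappa)+g_4(\kappa)\le-42$. This contradicts (6).

For generation, it suffices to show that the summands of $T$ generate every $S_\lambda$ on $Z_-$, because $X_-\to Z_-$ is affine. Following the pattern of [ŠV], we use induction on a norm, here the non-negative integer
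$$q(\lambda)=7\|\lambda+\rho\|^2-|\lambda|^2.$$
It is unchanged by rearranging $\lambda+\rho$ and by $\lambda\mapsto\lambda^*$. If $g_1(\lambda)\ge11$, then
$$q(\lambda-je_1)-q(\lambda)=-j\,\big(2g_1(\lambda)+21-6j\big)<0\qquad(1\le j\le7).$$
By (4), $S_\lambda$ is then generated by bundles with smaller $q$. The case $g_4(\lambda)\le-11$ is dual. So the weights in $\Omega$ generate.

Finally, (4) expresses $S_{(2,2,0,0)}$ through the weights
$$(1,1,0,0),\quad(1,0,0,0),\quad(1,-1,-1,-1),\quad(1,-1,-1,-2),$$
all of which lie in $\mathbb W$. The weight $(0,0,-2,-2)$ is dual. ∎

**Lemma 3.2.** *On $X_+$ we have $\operatorname{Ext}^{>0}(T,T)=\operatorname{Ext}^8(P,P)=\mathbb C$. Moreover, $H^7(X^\circ,\mathcal End\,T)=0$.*

*Proof.* Put $\mathcal E=\mathcal End\,T$. Since $\det N_-=\omega_{Z_-}$,
$$H^i_{Z_-}(X_-,\mathcal E)=\bigoplus_{e\ge0}H^{i-4}(Z_-,\mathcal E\otimes\operatorname{Sym}^eN_-\otimes\omega_{Z_-}).$$
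By Serre duality on $Z_-$ and Lemma 3.1, this vanishes for $i<16$. Hence $H^7(X^\circ,\mathcal E)=H^7(X_-,\mathcal E)=0$.

Since $\mathfrak U\setminus X_+=Z_-$, excision also gives $H^i(X_+,\mathcal E)=H^i(\mathfrak U,\mathcal E)$ for $i\le14$. The left side vanishes for $i>12$, because $X_+$ is affine over $Z_+$. So it remains to compute on $\mathfrak U$ in degrees $0<i\le12$.

The space $\mathfrak U$ is the quotient of the space of injective maps $S\to V\oplus\mathbb C$ by an action of $GL(S)$. On the part of degree $d$ in $x$, this action differs from the usual one by $(\det S)^{-2d}$. Taking invariants gives
$$H^i(\mathfrak U,S_\nu)=\bigoplus_{d\in\mathbb Z}H^i\big(\mathrm{Gr}(4,V\oplus\mathbb C),S_{\nu+2d}\big)_d,$$
where the subscript is the degree in the last coordinate.

Take a non-zero term with $0<i\le12$, and put $\kappa=\nu+2d$. Then (3) holds with $c=4$ and $p\in\{1,2,3\}$. The degree $d$ lies between the extreme entries of $\gamma$, so
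$$\kappa_4+4\le d\le\kappa_1.$$

- If $p=1$, then $\nu_3-2\nu_4=\kappa_3+2(d-\kappa_4)\ge7$, contradicting (6).
- If $p=3$, then $2\nu_1-\nu_2=2(\kappa_1-d)-\kappa_2\ge7$, contradicting (6).
- If $p=2$, then $\nu_2-\nu_3\ge4$, so $h(\nu)\ge8$. By (5) and (6), this forces $\lambda=\mu=\pi$ and $\nu=(2,2,-2,-2)$.

This last weight occurs exactly once in $P\otimes P$. For it, (3) forces $d=-2$ and $\gamma=(-2,\dots,-2)$. The cohomology is one-dimensional, lies in $H^8$, and has the required degree $-2$. ∎

### 3.3. A sheaf on the zero section

On $Z_+$ put $\mathcal K=\Lambda^2Q^\vee(-3)=\Sigma^{(4,4,3,3)}Q^\vee$. Let $\Delta$ be its push-forward to $X_+$.

**Lemma 3.3.** *On $X_+$ the following hold.*

1. $\operatorname{RHom}(W,\Delta)=0=\operatorname{RHom}(\Delta,W)$.
2. $\operatorname{RHom}(P,\Delta)=\mathbb C[-2]\oplus\mathbb C[-10]$.
3. $\operatorname{RHom}(\Delta,\Delta)=\mathbb C\oplus\mathbb C[-8]\oplus\mathbb C[-16]$.

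*Proof.* Write $U_b=\Sigma^\beta U^\vee$, where $b=(\beta_1+1,\beta_2,\beta_3-1)$. Bott's theorem computes $\operatorname{RHom}_{Z_+}(U_b,\mathcal K)$ from the sequence
$$(-b_3,\,-b_2,\,-b_1,\ 2,\,1,\,-1,\,-2).$$
So it vanishes exactly when $b$ has an entry in $\{\pm1,\pm2\}$. Call such a $b$ *negligible*.

By (2) and the branching rule, $S_\lambda$ has a filtration with factors $\Sigma^{\alpha-2j}U^\vee$. Here $\lambda_1\ge\alpha_1\ge\lambda_2\ge\alpha_2\ge\lambda_3\ge\alpha_3\ge\lambda_4$ and $j=|\lambda|-|\alpha|$.

(1) Let $\lambda\in\mathbb W\setminus\{\pi\}$, and let $U_b$ be one of these factors. Since $h(\lambda)\le3$, we have $\lambda_2-\lambda_3\le1$ and $\lambda_1-\lambda_4\le3$. Since $j\ge\lambda_4$, we have
$$b_2=\alpha_2-2j\le\lambda_2-2\lambda_4\le3,$$
and dually $b_2\ge-3$. Three values of $b_2$ need attention.

- If $b_2=3$, then $j=\lambda_4$, so $\alpha=(\lambda_1,\lambda_2,\lambda_3)$. Hence $b_3=2-(\lambda_2-\lambda_3)\in\{1,2\}$.
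- The case $b_2=-3$ is dual.
- If $b_2=0$, then $b_1-b_3\le5$ forces $b_1\in\{1,2\}$ or $b_3\in\{-1,-2\}$.

Thus every factor is negligible, and $\operatorname{RHom}(W,\Delta)=0$. Serre duality gives the other vanishing.

(2) The factors of $P$ are the subbundle $U_{(0,-3,-4)}$, the negligible factor $U_{(2,0,-2)}$, and the quotient $U_{(4,3,0)}$. By Bott's theorem, the first contributes $\mathbb C[-2]$ and the last contributes $\mathbb C[-10]$.

(3) The Koszul resolution of the zero section gives
$$\operatorname{Ext}^i(\Delta,\Delta)=\bigoplus_{j=0}^4H^{i-j}\big(Z_+,\mathcal End(\mathcal K)\otimes\Lambda^jN_+\big).$$
The bundle $\mathcal End(\mathcal K)$ is the sum of the $\Sigma^\theta Q$ with $\theta=0$, $(1,0,0,-1)$ and $\pi$. Identify $Z_+$ with $\mathrm{Gr}(4,V^\vee)$, and apply (3) with $c=3$ to each summand $\Sigma^\kappa Q$.

- For $j=0$ we obtain $\mathbb C$ in degree $0$.
- For $j=1$ the entries of $\kappa$ lie in $[-3,0]$ and sum to $-7$. There is no cohomology.
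- For $j=2$ the entries lie in $[-5,-2]$. Only $\kappa=(-2,-2,-5,-5)$ contributes. It occurs once and gives $H^6=\mathbb C$.

The cases $j=3,4$ are Serre dual to $j=1,0$. ∎

Fix a non-zero class $u\in\operatorname{Ext}^2(P,\Delta)$.

**Lemma 3.4.** *Composition with $u$ gives isomorphisms*
$$\operatorname{Ext}^8(P,P)\xrightarrow{\ \sim\ }\operatorname{Ext}^{10}(P,\Delta)\xleftarrow{\ \sim\ }\operatorname{Ext}^8(\Delta,\Delta).$$

*Proof.* All three spaces are one-dimensional, so it suffices to show that both maps are non-zero.

On $Z_+$, (4) gives morphisms
$$U_{(4,3,0)}\to U_{(3,0,-3)}[4]\to U_{(0,-3,-4)}[8].$$
Their cones are generated by the $U_b$ with entries $\{3,0,y\}$ and $\{0,-3,y\}$ respectively, where $y\in\{\pm1,\pm2\}$. All of these are negligible. Pull the composite back to $X_+$ and form
$$\epsilon\colon P\to U_{(4,3,0)}\to U_{(0,-3,-4)}[8]\to P[8].$$
By the proof of Lemma 3.3(2), each of these three arrows induces an isomorphism on $\operatorname{Hom}(-,\Delta[10])$. Hence $u\epsilon\ne0$, which proves the first isomorphism.

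By Serre duality, some $v\in\operatorname{Ext}^6(\Delta,P)$ pairs non-trivially with $u\epsilon$. Since $\Delta$ is supported on $Z_+$, the class $v$ lifts uniquely to $\tilde v\colon\Delta\to R\underline\Gamma_{Z_+}P[6]$. The Serre pairing is the trace of
$$\tilde v\,u\,\epsilon\in H^{16}_{Z_+}(X_+,\mathcal End\,P).$$
So $\tilde vu$ is non-zero in $H^8_{Z_+}(X_+,\mathcal End\,P)$. This group injects into $\operatorname{Ext}^8(P,P)$, because $H^7(X^\circ,\mathcal End\,P)=0$. Therefore $vu$ is a non-zero multiple of $\epsilon$, and $(uv)u\ne0$. This proves the second isomorphism. ∎

### 3.4. The tilting complex on $X_+$

Define $P'$ by the triangle
$$P'\to P\xrightarrow{\,u\,}\Delta[2],$$
and put $T'=W\oplus P'$. The map $T'\to T$ is an isomorphism over $X^\circ$.

**Proposition 3.5.** *$T'$ is a tilting complex on $X_+$, and restriction to $X^\circ$ is an isomorphism $\operatorname{End}(T')\cong\Lambda$.*

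*Proof.* By Lemma 3.3(1), replacing $P$ by $P'$ does not change morphisms to or from $W$ in any degree. By Lemma 3.2, only $\operatorname{RHom}(P',P')$ needs to be computed.

Let $\mathfrak m\subset\operatorname{End}(P)$ be the kernel of composition with $u$. It has codimension one and does not contain $1$. The first isomorphism of Lemma 3.4 gives $\operatorname{RHom}(P,P')=\mathfrak m$, in degree zero.

The second isomorphism and Lemma 3.3(3) give $\operatorname{RHom}(P',\Delta[2])=\mathbb C[-15]$. By Serre duality, $\operatorname{RHom}(\Delta[2],P')=\mathbb C[-1]$.

Now apply $\operatorname{RHom}(-,P')$ to the defining triangle. We find that $\operatorname{RHom}(P',P')$ lies in degree zero, and that there is an exact sequence
$$0\to\mathfrak m\to\operatorname{End}(P')\to\mathbb C\to0.$$
The restriction map $\operatorname{End}(P')\to\operatorname{End}(P|_{X^\circ})=\mathfrak m\oplus\mathbb C\cdot1$ is the identity on $\mathfrak m$ and sends $1$ to $1$. It is therefore bijective.

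Generation follows from a standard Calabi–Yau argument (compare [DHKR, §2]). By Lemma 3.1, $D^b(\operatorname{mod}\Lambda)=\operatorname{Perf}\Lambda$. So $\operatorname{RHom}(T',-)$ provides a right adjoint to the inclusion $\operatorname{thick}(T')\subset D(X_+)$. For a line bundle $\mathcal L$, take the corresponding triangle
$$A\to\mathcal L\to C,\qquad A\in\operatorname{thick}(T'),\quad\operatorname{RHom}(T',C)=0.$$
Since $\mathcal O$ is a summand of $T'$, we have $f_{+*}C=0$, so $C$ is supported on $Z_+$. Serre duality then gives $\operatorname{Hom}(C,A[1])=0$. Thus $C$ is a direct summand of $\mathcal L$ supported on $Z_+$, and so $C=0$. Hence $\operatorname{thick}(T')$ contains all line bundles, and $T'$ generates. ∎

We obtain an $R$-linear equivalence
$$\Phi=\operatorname{RHom}(T',-)\otimes_\Lambda T\colon D(X_+)\to D(X_-).\tag{7}$$
It sends $\mathcal O$ to $\mathcal O$ and restricts to the identity over $X^\circ$. Since $f_{\pm*}=\operatorname{RHom}(\mathcal O,-)$, it satisfies $(*)$. This proves Theorem A for the local model.

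**Proof of Corollary B.** Let $\mathbb G_m$ scale $x$. This scales the fibres of both $X_\pm$. The bundle $T$ is equivariant and $u$ is an eigenvector, so $T'$ is equivariant. The isomorphism $\operatorname{End}(T')\cong\Lambda$ is then graded.

View $s$ as an element of $R$ of degree one. It is a non-zero-divisor on $\Lambda$. So the restrictions of $T'$ and $T$ to the hypersurfaces $\{s=0\}\subset X_\pm$ are equivariant tilting objects, both with graded endomorphism algebra $\Lambda/s\Lambda$.

They give an equivalence between the equivariant quasi-coherent derived categories of the two hypersurfaces. It preserves perfect complexes, which are the compact objects. It also preserves bounded coherent complexes, since this property can be tested after push-forward to $X_\pm$. Hence the equivariant singularity categories of the hypersurfaces are equivalent. By Isik's theorem [Is], for regular sections these categories are $D(C_+)$ and $D(C_-)$. ∎

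## 4. Arbitrary flops of type $A_6^G$

Now let $X_+\to Y\leftarrow X_-$ be any simple flop of type $A_6^G$. Put $k=\dim M$, and let $X^0_\pm\to Y^0$ be the product of the local model with $\mathbb A^k$. Let $Y^\circ\subset Y$ be the locus over which $f_\pm$ are isomorphisms.

**Step 1: étale charts.** Let $y\in Y\setminus Y^\circ$, and let $Z\cong\mathrm{Gr}(4,7)$ be its reduced fibre in $X_-$. Put $N=S^\vee(-2)$. The bundles $\mathcal O$, $S^\vee$, $N$ and $\mathcal End\,S$ are summands of $\mathcal End\,T$. Lemma 3.1 and the sequence $0\to\mathcal End\,S\to V\otimes S^\vee\to T_Z\to0$ therefore give
$$H^1(Z,\mathcal G\otimes\operatorname{Sym}^jN^\vee)=0\quad\text{for }j\ge0\text{ and }\mathcal G=\mathcal O,\ N,\ \mathcal End\,S,\ T_Z.\tag{8}$$

The normal bundle of $Z$ in $X_-$ is an extension of $N$ by $\mathcal O^k$. By (8), it splits as $N'=N\oplus\mathcal O^k$. The obstructions to identifying the infinitesimal neighbourhoods of $Z$ in $X_-$ and in $X_-^0$, order by order, lie in
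$$H^1\big(Z,(T_Z\oplus N')\otimes\operatorname{Sym}^jN'^\vee\big).$$
These groups vanish by (8). The theorem on formal functions now gives $\widehat{\mathcal O}_{Y,y}\cong\widehat{\mathcal O}_{Y^0,0}$. By Artin approximation [Ar], $(Y,y)$ and $(Y^0,0)$ have a common affine étale neighbourhood $(Y',y')$.

The class group of $\widehat{\mathcal O}_{Y,y}$ is the Picard group of its small resolution. By (8), this injects into $\operatorname{Pic}Z=\mathbb Z$. The class group of $\mathcal O_{Y',y'}$ injects into that of its completion. A projective small resolution has the form $\operatorname{Proj}\bigoplus_{n\ge0}\mathcal O(nL)$ for a Weil divisor $L$, so $\mathcal O_{Y',y'}$ has at most two of them.

An isomorphism $V\cong V^\vee$ gives an automorphism of $Y^0$ exchanging $X^0_+$ and $X_-^0$. Applying it if necessary and shrinking $Y'$, we obtain
$$X_\pm\times_YY'\cong X^0_\pm\times_{Y^0}Y'.$$
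Tilting objects and their endomorphism algebras are compatible with flat affine base change. So (7) gives an equivalence over each such chart, together with an identification with the identity over $Y^\circ$. Call such a pair a *framed equivalence*.

**Step 2: independence of the chart.** We compare two charts near a point of their overlap that lies outside $Y^\circ$.

Since $\operatorname{Aut}\mathrm{Gr}(4,7)=PGL_7$, the two bundles $S$ on $X_-$ are isomorphic on the fibre $Z$. By (8) and formal functions, they are isomorphic over a neighbourhood of the point. The isomorphism extends to $X_+$, because $Z_+$ has codimension four.

The sheaf $\Delta$ is determined, locally on $M$, by the Grassmannian fibration $Z_+\to M$. The class $u$ generates the invertible $\mathcal O_M$-module $\operatorname{Ext}^2(P,\Delta)$. It is therefore unique up to an automorphism of $\Delta$.

So the pair $(T',T)$, with its identification over $Y^\circ$, is locally independent of the chart. Hence the framed equivalences of any two charts are locally isomorphic.

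**Step 3: gluing.** We work with stable $\infty$-categories. By [BFN], the colimit-preserving $Y$-linear functors $\operatorname{QCoh}(X_+)\to\operatorname{QCoh}(X_-)$ are the quasi-coherent complexes on the derived fibre product. In particular, they satisfy étale descent on $Y$.

The endomorphisms of an equivalence are those of the identity functor. The kernel of the identity is the structure sheaf of the diagonal. It has no negative self-extensions, and its automorphisms are the units on $X_+$. These units restrict bijectively to the units over $Y^\circ$. The same holds over every étale open of $Y$.

Thus the automorphism space of a framed equivalence is contractible, and framed equivalences form an étale sheaf of sets. By Step 2, the equivalences on the charts and the identity over $Y^\circ$ glue to a $Y$-linear equivalence $\Phi$. It preserves compact objects, so it restricts to an equivalence $D(X_+)\simeq D(X_-)$.

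The object $\Phi(\mathcal O)$ is a line bundle that is trivial off $Z_-$, so it is trivial. Linearity gives $\Phi f_+^*\simeq f_-^*$. Passing to right adjoints gives $(*)$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

Consider the local model of type $G_2^\dagger$. Here $Z_\pm=\mathbf Q^5$, $E=F\subset Z_+\times Z_-$ and $\mathcal O_{\widetilde X}(E)=\mathcal O(-1,-1)$. Put $\mathcal Z=X_+\times_YX_-$, and let $\Psi$ be the integral functor with kernel $\mathcal O_{\mathcal Z}$.

We first determine $\mathcal Z$ as a scheme. It is the relative spectrum of a graded algebra over $Z_+\times Z_-$. This algebra is a quotient of $\operatorname{Sym}\mathcal N$, where
$$\mathcal N=\operatorname{coker}\big(R_1\otimes\mathcal O\xrightarrow{(\mathrm{ev},-\mathrm{ev})}p_{+*}\mathcal O(1,1)\oplus p_{-*}\mathcal O(1,1)\big).$$
Since $\mathcal O(1,1)$ is very ample, $\mathbb P(\mathcal N)=F\times_{\mathbb P(R_1)}F=F$. As $F\to Z_+\times Z_-$ is a closed embedding, $\mathcal N$ is locally cyclic and equals $\mathcal O_F(1,1)$.

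So $\operatorname{Sym}^k\mathcal N=\mathcal O_F(k,k)$ for $k\ge1$. The morphism $\widetilde X\to\mathcal Z$ shows that there are no further relations. Hence we have an exact sequence
$$0\to\mathcal O_{\widetilde X}(-E)\to\mathcal O_{\mathcal Z}\to\mathcal O_{Z_+\times Z_-}\to0.$$
It follows that $\Psi(G)=\sigma_{-*}(\sigma_+^*G(-E))$ whenever $G|_{Z_+}$ is acyclic. This applies to $A=\mathcal O(-4)$ and $A'=\mathcal S_+^\vee(-2)$.

We have $\sigma_{-*}\mathcal O(jE)=\mathcal O$ for $j=0,1,2$. Also $\mathcal O_E(3E)=\omega_E$ pushes forward to $\mathcal O_{Z_-}(-5)[-2]$. Since $\sigma_+^*A(-E)=\mathcal O(0,4)(3E)$, we get a triangle
$$\mathcal O(4)\to\Psi A\to\mathcal O_{Z_-}(-1)[-2].\tag{9}$$

By (1), the bundle $\sigma_+^*A'(-E)=\mathcal S_+^\vee(-1,1)$ is an iterated extension of
$$\mathcal O,\qquad\mathcal S_-^\vee(0,2)(E),\qquad\mathcal O(0,4)(2E)[1].$$
So $\Psi A'$ is an iterated extension of $\mathcal O$, $\mathcal S_-^\vee(2)$ and $\mathcal O(4)[1]$.

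On $\mathbf Q^5$, the bundles $\mathcal O(-1)$ and $\mathcal S_-(-3)$ are acyclic, while $H^5(\mathcal O(-5))=\mathbb C$. Therefore
$$\operatorname{Ext}^8\big(\Psi A',\mathcal O_{Z_-}(-1)[-2]\big)=\mathbb C.$$
Both $X_\pm$ have cohomological dimension at most $5$, so $\operatorname{Ext}^9(\Psi A',\mathcal O(4))=0$. Now (9) gives $\operatorname{Ext}^8(\Psi A',\Psi A)\ne0$, whereas $\operatorname{Ext}^8(A',A)=0$. Thus $\Psi$ is not fully faithful. ∎
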